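\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Tc}{\mathcal T}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Edge polytopes with the most edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\mu_d$ be the largest number of edges of the edge polytope $\Pc_G$ of a simple graph $G$ with $d$ vertices. We prove that $\mu_d=\frac{93}{4096}d^4+\frac{29}{256}d^3+O(d^2)$. For large $d$ we show that every extremal graph has bipartite complement, as conjectured by Hibi, Mori, Ohsugi and Shikama. If in addition $8$ divides $d$, we find $\mu_d$ exactly, and the unique extremal graph is the complement of a blow-up of the $3$-cube. We also show that deciding whether $\Pc_G$ has a separating hyperplane is NP-complete.
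\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a simple graph on $[d]=\{1,\dots,d\}$. Its \emph{edge polytope} $\Pc_G\subset\RR^d$ has one vertex $\mathbf e_i+\mathbf e_j$ for each edge $ij$ of $G$; thus edge polytopes are the subpolytopes of the second hypersimplex. Write $\eps(G)$ for the number of edges of $\Pc_G$ and $\mu_d$ for the maximum of $\eps(G)$. Call $G$ \emph{extremal} if $\eps(G)=\mu_d$.

A hyperplane cuts $\Pc_G$ into two integral polytopes only if it crosses no edge of $\Pc_G$. In their study of such hyperplanes, Hibi, Li and Zhang asked for the value of $\mu_d$, and for the complexity of deciding whether such a cut exists \cite[Questions 1.3 and 1.14]{HLZ}. Tran and Ziegler \cite{TZ} proved $d^4/54\le\mu_d\le(1/32+o(1))d^4$. Hibi, Mori, Ohsugi and Shikama \cite{HMOS} found $\mu_d$ for $d\le14$, raised the lower constant to $(5\sqrt5-11)/8=0.02254\ldots$ with a random construction, and conjectured that the complement of an extremal graph is bipartite. In this paper we prove their conjecture for large $d$ and show that the true constant is $93/4096=0.02270\ldots$. The extremal graphs are connected, so it makes no difference whether connectedness is required, as it is in \cite{HLZ}.

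We first express $\eps(G)$ through a density $F$ of four-vertex subgraphs of the complement $H$, and give the construction in Example~\ref{cube}. We then apply Mantel's theorem, in a quantitative form due to Bollob\'as, to the common non-neighborhood of each edge of $H$. This determines the maximum of $F$ to within $2\cdot10^{-5}$ (Proposition~\ref{slack}).

The remaining error arises because the estimate does not see that the number of classes in a blow-up is an integer. To remove it we need the structure of $H$. A maximum cut argument, in the tradition of the Erd\H os--Simonovits stability method but with explicit constants, shows in Theorem~\ref{bipartite} that $H$ is bipartite. An inequality for singular values, Lemma~\ref{spectral}, then supplies the integrality, and our main result, Theorem~\ref{main}, follows. No step requires a computer.

Lastly, Theorem~\ref{np} shows that deciding whether $\Pc_G$ has a separating hyperplane is NP-complete.

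Some questions remain. We do not determine the $O(d^2)$ term when $8\nmid d$, and we do not estimate how large $d$ must be. In particular, the conjecture of \cite{HMOS} stays open for finitely many $d$.

\section{Counting edges}

We use the following description of the graph of $\Pc_G$.

\begin{Lemma}[\cite{OH}]\label{edges}
Two edges of $G$ give adjacent vertices of $\Pc_G$ if and only if they are not opposite edges of a $4$-cycle of $G$.
\end{Lemma}

From now on $H$ is the complement of $G$. Edges, degrees and neighborhoods $N(x)$ refer to $H$ unless we say otherwise. A quadruple of vertices, repetitions allowed, can be split into two pairs in three ways. Call it \emph{good} if exactly one of these splittings uses no edge of $H$. By Lemma~\ref{edges},
\begin{equation}\label{count}
\eps(G)=\#\{\text{good $4$-sets}\}+\sum_x\binom{d-1-\deg x}{2}.
\end{equation}

A set $S\subset[d]$ has \emph{measure} $|S|=\#S/d$, and $\int$ is integration in this measure. The symbol $\int_H$ means $d^{-2}$ times the sum over \emph{ordered} edges $(x,y)$. Under it, for a function $\phi$ on vertices, we write $\phi=\phi(x)$ and $\phi'=\phi(y)$. Let $e(S)$ be $d^{-2}$ times the number of ordered edges inside $S$. Put $s(x)=|N(x)|$ and $p=\int s$. We write $t_\pm=\max(\pm t,0)$.

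Let $3f(x)$ be the probability that $(x,y,z,w)$ is good for independent uniform $y,z,w$, and let $F=\int f$. By \eqref{count}, $\eps(G)=Fd^4/8+O(d^3)$.

\begin{Lemma}\label{exact}
If $H$ is triangle-free and $S_j=\sum_x(\deg x)^j$, then
\[
\eps(G)=\tfrac18Fd^4+\tfrac12d(d-1)(d-2)-\left(\tfrac32d-\tfrac{13}8\right)S_1+\tfrac54S_2 .
\]
\end{Lemma}
\begin{proof}
For distinct $x,y,z$, the quadruple $(x,x,y,z)$ is good when $yz\notin H$ and at least one of $xy,xz$ lies in $H$. There are $(S_2-S_1)+2(dS_1-2S_2)$ such triples. The quadruple $(x,x,y,y)$ is good when $xy\in H$, and $(x,x,x,y)$ is never good. Hence
\[
3Fd^4=24\,\#\{\text{good $4$-sets}\}+6(2dS_1-3S_2-S_1)+3S_1 .
\]
Now substitute into \eqref{count}.
\end{proof}

As in \cite{HMOS}, we count good sets from the edges of $H$. An edge $(x,y)$ partitions $[d]$ into
\[
X=N(x)\setminus N(y),\quad Y=N(y)\setminus N(x),\quad T=N(x)\cap N(y),
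\]
and the set $Z$ of vertices adjacent to neither end. In formulas these letters also denote the measures of the sets.

\begin{Lemma}\label{rooted}
We have
\[
F=\int_H\left[2(XY+XZ+YZ)+T(X+Y)+\tfrac12e(Z)+\tfrac12e(T)\right]-\tfrac12p^2.
\]
\end{Lemma}
\begin{proof}
In a graph on four vertices, classify each edge by the position of the other two vertices. Let $n_1$ count the edges for which they lie in two different sets among $X,Y,Z$. Let $n_2$ count those for which one is in $T$ and one in $X\cup Y$. Let $n_3$ count those for which they form an edge inside $Z$ or inside $T$. Let $n_4$ be the number of perfect matchings. The vector $(n_1,n_2,n_3,n_4)$ vanishes except in these cases:
\[
\begin{array}{l|c||l|c}
\text{good}&&\text{not good}&\\ \hline
\text{two adjacent edges}&(2,0,0,0)&\text{two disjoint edges}&(0,0,2,1)\\
\text{path with three edges}&(3,0,0,1)&\text{triangle with pendant edge}&(0,2,0,1)\\
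\text{$4$-cycle}&(4,0,0,2)&K_4\text{ minus an edge}&(0,4,0,2)\\
&&K_4&(0,0,6,3)
\end{array}
\]
So $n_1+n_2/2+n_3/2-n_4$ is $2$ on good quadruples and $0$ on the others. Take expectations and divide by $6$.
\end{proof}

\begin{Example}\label{cube}
Replace the eight vertices of the $3$-cube by independent sets of total size $d$, as equal as possible, and replace its edges by complete bipartite graphs. Call the result $H_d$ and its complement $G_d$. If $8\mid d$, then $p=X=Y=3/8$, $T=0$, $Z=1/4$ and $e(Z)=1/32$. Thus $F=93/512$, and by Lemma~\ref{exact}, $\eps(G_d)$ equals
\[
\Pi(d):=\frac{93}{4096}d^4+\frac{29}{256}d^3-\frac{57}{64}d^2+d .
\]
For general $d$, the number $\eps(G_d)$ is a quartic polynomial in the eight sizes. By symmetry its first partial derivatives agree at $(d/8,\dots,d/8)$. Hence $\eps(G_d)=\Pi(d)+O(d^2)$.
\end{Example}

\begin{Lemma}\label{clone}
If $G$ is extremal and $d$ is large, then $f(x)>0.1816405$ and $s(x)\le0.72$ for every vertex $x$.
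\end{Lemma}
\begin{proof}
We use Zykov's symmetrization. Replacing $x$ by a copy of $y$ changes $\eps(G)$ by $(f(y)-f(x))d^3/2+O(d^2)$. So $f(x)\ge F-O(1/d)\ge93/512-O(1/d)$, and $93/512=0.181640625$.

Let $s=s(x)$ and $n=1-s$. If $y,z,w\in N(x)$, then $(x,y,z,w)$ is not good. If only $w$ is in $N(x)$, it is good when exactly one of $wy,wz$ is an edge, which has probability at most $1/2$. Therefore $f(x)\le ns^2+n^2s/2+n^3/3=n-\frac32n^2+\frac56n^3$. This function is increasing and is below $0.181$ at $n=0.28$.
\end{proof}

\section{An almost sharp bound}

For an edge of $H$ put $\sigma=(s+s')/2$, so that $Z=1-2\sigma+T$. Define its \emph{defect} by
\[
D=Z^2/4-e(Z)/2 .
\]
By Mantel's theorem, $D\ge0$ if $H$ is triangle-free. Let $\int_\triangle$ be $d^{-3}$ times the sum over ordered triangles. For a triangle, let $z$ be the measure of the set of vertices with no neighbor in it.

\begin{Lemma}\label{identity}
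Let $r\in\RR$, $v=s-r$, $u=\sigma-r$ and $M(r)=r/4+5r^2/2-5r^3$. Then
\begin{align*}
F={}&M(r)+M'(r)(p-r)-\tfrac12(p-r)^2-\int(2s+10r-3)v^2\\
&-\tfrac12\int_\triangle z-\int_H\left[3u^2+T\left(3-\tfrac{15}2\sigma\right)+\tfrac94T^2+D\right].
\end{align*}
\end{Lemma}
\begin{proof}
Since $X=s-T$ and $Y=s'-T$, the bracket in Lemma~\ref{rooted} is
\[
\tfrac14+3\sigma-5\sigma^2-\tfrac12(s-s')^2+T\left(9\sigma-\tfrac72\right)-\tfrac{15}4T^2+\tfrac12e(T)-D .
\]
Inclusion--exclusion gives $\int_\triangle z=\int_H[T(1-3\sigma)+3T^2-e(T)]$, which eliminates $e(T)$. Now use $5u^2+\frac12(s-s')^2=3u^2+v^2+v'^2$ and $\int_Hu=\int v^2+r(p-r)$.
\end{proof}

In particular, taking $r=3/8$, every triangle-free $H$ satisfies
\begin{equation}\label{trianglefree}
F\le\frac{93}{512}+\frac1{64}\left(p-\frac38\right)-\frac34\int\left(s-\frac38\right)^2-\int_HD .
\end{equation}

\emph{From here to the end of Section~4, $G$ is extremal, $d$ is large, and $r=0.3775$.} Decimals denote exact rational numbers. Note that $-r\le v\le0.3425$ and $Z=0.245+T-2u$. Put
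\[
\Dc=\int_HD_+,\qquad\Tc=\int_HT,\qquad\eta=\int|v|,\qquad\Phi=\min(1.45v^2,\,0.04|v|).
\]

\begin{Proposition}\label{slack}
We have $\Dc+0.088\,\Tc+\int\Phi\le2\cdot10^{-5}$ and $\eta\le0.00372$.
\end{Proposition}
\begin{proof}
Bollob\'as \cite{B} proved that a graph with $n$ vertices and $m$ edges has at least $n(4m-n^2)/9$ triangles. Let $k(Z)$ be $d^{-3}$ times the number of ordered triangles in $Z$. Then $k(Z)\ge\frac83ZD_-$. Also $D_-\le Z^2/4$, so
\[
D_-\le2k(Z)+\tfrac14Z^2\left(1-\tfrac{16}3Z\right)_+\le2k(Z)+\tfrac14(2u-T)_+^2 .
\]
For the last step, put $t=3/16-Z>0$ and note that $3t/16\le(0.0575+t)^2=(2u-T)^2$. Counting in two ways, and using $z\le Z$ for each edge of a triangle,
\[
2\int_Hk(Z)\le2\int_\triangle z^2\le\tfrac12\int_\triangle z+\int_H2TZ\left(Z-\tfrac14\right)_+ .
\]
Next, $M(r)+M'(r)^2/2<0.1816602$, while $F>0.1816405$. Hence Lemma~\ref{identity} gives
\begin{equation}\label{preslack}
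\Dc+0.088\,\Tc+\int(1.53+2v)v^2+\int_HJ\le2\cdot10^{-5},
\end{equation}
where $J=J_0-2TZ(Z-\frac14)_+-\frac14(2u-T)_+^2$ and $J_0=3u^2+T(0.08-7.5u)+2.25T^2$.

Let $L(u)=(2.5u-0.08)(10.5u-0.08)/8$ for $u\ge0.032$, and $L(u)=0$ otherwise. We claim that $J\ge-L(u)$. For all $T\ge0$,
\[
J_0-\tfrac14(2u-T)^2=2u^2+T(0.08-6.5u)+2T^2\ge2u^2-\tfrac18(6.5u-0.08)_+^2\ge-L(u).
\]
This settles the case $Z\le1/4$. Otherwise $Z-1/4=T-T_0>0$, where $T_0=2u+0.005$, and $J=J_0-2TZ(T-T_0)$. If $T_0\le0$, then $u<0$, and $Z\le1$ gives $J\ge T(0.09-3.5u)\ge0$. If $T_0>0$, then $Z\le1-\sigma$ gives $J\ge J_0-(1.245-2u)T(T-T_0)$. The right side is convex in $T$, and its derivative at $T_0$ is $0.096275-0.98u+4u^2>0$. So it is at least the value of $J_0$ at $T_0$, which is at least $-L(u)$. The claim follows.

As $L$ is convex, $\int_HL(u)\le\int sL(v)$. It remains to check that $(1.53+2v)v^2-sL(v)\ge\Phi$. For $-0.04\le v\le0.032$ the left side is at least $1.45v^2$. For $-r\le v\le-0.04$ it is at least $0.058|v|$. For $0.032\le v\le0.3425$ it is $v$ times
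\[
0.048275+0.421328125\,v-1.28125\,v^2-0.000302/v ,
\]
a concave function exceeding $0.04$ at both endpoints. Thus \eqref{preslack} yields the first assertion. The second follows from it and the pointwise bound
\begin{equation}\label{tangent}
\Phi\ge0.0108|v|-0.0108^2/5.8 .
\end{equation}
This completes the proof.
\end{proof}

In particular $0.3737<p<0.3813$.

\section{Bipartite complements}

Fix a maximum cut $[d]=A\cup B$ of $H$, with $|A|=\alpha$ and $|B|=\beta$. An edge is \emph{inner} if it lies in $A$ or in $B$, and \emph{crossing} otherwise. Accordingly, $\int_H=\int_\inn+\int_\cro$. Write $s=a+b$, where $a$ counts crossing edges and $b$ counts inner edges. By maximality, $g:=a-b\ge0$, so $b\le0.36$. Put
\[
\iota_A=\int_Ab,\qquad\iota_B=\int_Bb,\qquad\iota=\iota_A+\iota_B,\qquad\vartheta=\iota_A-\iota_B,\qquad c=\alpha-\beta .
\]
We first show that $\iota$ is small, then that $g$ is large at every vertex, and finally that $\iota=0$.

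Let $\chi$ be $1$ on $A$ and $-1$ on $B$. Since $\int s\chi=\vartheta$, we have
\begin{equation}\label{balance}
|c|\le(\iota+\eta)/r .
\end{equation}
For an edge put $\psi=\chi g+\chi'g'$ and $\zeta=\int_Z\chi$. Then $|\psi|=g+g'$ on inner edges and $|\psi|=|g-g'|$ on crossing edges. Let $e_\inn(Z)$ be the part of $e(Z)$ coming from inner edges; the crossing part is at most $(Z^2-\zeta^2)/2$. Using this and $\int_{N(x)}\chi=-\chi(x)g(x)$, we get
\begin{equation}\label{zeta}
\zeta^2\le4D+2e_\inn(Z),\qquad|\zeta-c-\psi|\le T .
\end{equation}

\begin{Lemma}\label{crude}
We have $\iota<0.006$.
\end{Lemma}
\begin{proof}
We begin by building a cut from the neighborhoods of an edge, as in \cite{EFPS}. Put $N(x)$ on one side and $Y$ on the other, and place the vertices of $Z$ at random. This shows
\[
\iota\le e(N(x))+e(N(y))+\int_Zs-Z^2/4+D .
\]
Here $\int_Zs\le rZ+\eta$ and $rZ-Z^2/4\le0.0775+0.255(T-2u)$. Average over edges, using $\int_He(N(x))\le0.72\,\Tc$ and $\int_Hu\ge-r\eta$. We obtain
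\[
\iota\le0.0775+\eta+(1.695\,\Tc+\Dc+0.51r\eta)/p<0.085 .
\]
So $|c|<0.24$.

Next we sum \eqref{zeta} over all edges. One edge lies in the set $Z$ of a second exactly when the second lies in the set $Z$ of the first. Hence $\int_He_\inn(Z)=\int_\inn e(Z)=\int_\inn(Z^2/2-2D)$, and
\[
\int_H\zeta^2\le4\Dc+\int_\inn Z^2 .
\]
Put $\xi=c+\psi$. On crossing edges, $\xi^2-\zeta^2\le T(2Z+T)\le2T$. On inner edges, $Z^2-(1-2\sigma)^2=T(2Z-T)$. Adding $\xi^2-\zeta^2$ to this gives at most $2T(|\xi|+1-2\sigma)\le2T(1+|c|)$ if $|\xi|\ge T$, and at most $2TZ$ otherwise. By convexity of $(1-2\sigma)^2$,
\begin{equation}\label{upper}
\int_H\xi^2\le4\Dc+2.48\,\Tc+\int b(1-2s)^2 .
\end{equation}

We now bound the left side from below. Since $\int\chi g=-\vartheta$ and $4rc\vartheta\le2\vartheta^2+2r^2c^2$,
\begin{equation}\label{mean}
\int_H(\xi^2-\psi^2)\ge-2\vartheta^2+(p-2r^2)c^2+4c\int v\chi g\ge-2\vartheta^2-1.2\cdot10^{-4}.
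\end{equation}
Here we used $p-2r^2>0.088$ and $|\int v\chi g|\le r\eta+\int v^2\le r\eta+9.5\int\Phi<0.0016$.

Let $\gamma=(r-g)_+=(2b-v)_+$. Then $\psi^2\ge(\gamma-\gamma')^2$ on crossing edges and $\psi^2\ge g^2+g'^2$ on inner edges. Thus
\begin{equation}\label{lower}
\int_H\psi^2\ge2\int(a\gamma^2+bg^2)-2\int_\cro\gamma\gamma' .
\end{equation}
If $g<r$, then $a\gamma^2+bg^2=br^2-g\gamma v$. So in all cases $a\gamma^2+bg^2\ge b(r^2-2rv_+)$, and
\begin{equation}\label{vertexterm}
2(a\gamma^2+bg^2)-b(1-2s)^2\ge b(0.2249-|v|-4v^2)\ge0.2049\,b-45\Phi .
\end{equation}
Indeed, $|v|+4v^2\le0.02$ if $|v|\le0.018$, and otherwise $b(|v|+4v^2)\le|v|\le45\Phi$.

Finally let $\phi=b+v_-$, so $0\le\phi\le r$. From $\gamma\le2b+v_-$ we get $\int_\cro\gamma\gamma'\le4\int_\cro b\phi'+\eta^2/2$. For an inner edge $(x,y)$, let $O$ be the side not containing it. Then
\[
\int_\cro b\phi'=\frac12\int_\inn\left(\int_{O\cap N(x)}\phi+\int_{O\cap N(y)}\phi\right)\le\frac12\int_\inn\left(\int_O\phi+rT\right)\le\iota_A\iota_B+\frac{\iota\eta+r\Tc}2 .
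\]
Therefore $2\int_\cro\gamma\gamma'\le2\iota^2-2\vartheta^2+4\iota\eta+1.51\,\Tc+\eta^2$. Combine this with \eqref{upper}--\eqref{vertexterm}. The terms in $\vartheta$ cancel, leaving
\[
\iota(0.19-2\iota)\le4\Dc+3.99\,\Tc+45\int\Phi+\eta^2+1.2\cdot10^{-4}\le46\cdot2\cdot10^{-5}+1.34\cdot10^{-4}.
\]
The right side is below $0.00106$. The left side exceeds $0.00106$ on $[0.006,0.085]$.
\end{proof}

\begin{Lemma}\label{fine}
We have $\eta+2.5\iota\le0.00372$ and $|\alpha-1/2|\le0.005$.
\end{Lemma}
\begin{proof}
By \eqref{zeta}, $D\ge\zeta^2/4-\iota/2\ge0.088|\zeta|-0.088^2-\iota/2$. With \eqref{balance}, this gives
\[
D_+/0.088+T\ge(|\psi|-\kappa)_+,\qquad\text{where }\kappa=0.098+8.4\iota .
\]
The integral of the right side over inner edges is at least $\int b(2g-\kappa)$. Over crossing edges it is $2\int_\cro(g'-g-\kappa)_+$. Since $g=r+v-2b$, the integral of $g'$ over the crossing neighbors of $x$ is at least $ra-2\iota-\eta$. Weight the edges leaving $x$ by $b/a\le1$, taken to be $0$ if $a=0$. Then
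\[
\int_\cro(g'-g-\kappa)_+\ge\int b(r-g-\kappa)-(2\iota+\eta)\int\frac ba .
\]
Outside $S=\{x:s(x)<1/4\}$ we have $b/a\le8b$. Hence
\[
\Dc/0.088+\Tc\ge(2r-3\kappa)\iota-2(2\iota+\eta)(8\iota+|S|)\ge\iota(0.401-58\iota)-0.0315|S| .
\]
On $S$ we have $|v|\ge0.1275$, so $\Phi-0.088\cdot0.0315\ge0.018|v|$. Consequently $\widetilde\Phi=\Phi-0.088\cdot0.0315\cdot1_S$ is nonnegative and still satisfies \eqref{tangent}. Proposition~\ref{slack} now gives
\[
0.088\,\iota(0.401-58\iota)+\int\widetilde\Phi\le2\cdot10^{-5}.
\]
The first term exceeds $2\cdot10^{-5}$ on $[0.0007,0.006]$. So $\iota<0.0007$, and that term is at least $0.031\iota$. Now \eqref{tangent} yields the first assertion, and \eqref{balance} the second.
\end{proof}

Put $\delta=\alpha-1/2$ and $\rho=1/2-r=0.1225$. Let $Q$ be the bipartite graph formed by the edges of $G$ between $A$ and $B$. Let $\rho_w$ be the measure of the $Q$-neighborhood of $w$, and let $\epsilon=r-a$. Then
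\begin{equation}\label{qdeg}
\rho_w=\rho-\chi(w)\delta+\epsilon(w),\qquad\int|\epsilon|\le\eta+\iota .
\end{equation}

\begin{Lemma}\label{pointwise}
Every vertex $x$ satisfies $g(x)>0.3$.
\end{Lemma}
\begin{proof}
By symmetry let $x\in A$, and suppose that $g=g(x)\le0.3$. Let $U=[d]\setminus N(x)$, $m=|U\cap A|$ and $k=|U\cap B|$. Put $n=m+k\ge0.28$ and $j=m-k=g+2\delta$.

Let $W(y,z)$ be $0$ on the edges of $H$ and $1$ elsewhere, including the diagonal. Then
\[
f(x)=\EE\left[1_U(y)W(z,w)\bigl(1-1_U(z)W(y,w)\bigr)\bigl(1-1_U(w)W(y,z)\bigr)\right].
\]
Keep $U$ fixed and set $W=1$ on the inner edges. A random triple contains an inner edge with probability at most $3\iota$, so the new value $f_0$ satisfies $f(x)\le f_0+\iota$. Let $t(w)$ be the measure of the set of $Q$-neighbors of $w$ in $U$. Let $R_A=\int_{U\cap A}\rho_w$ and $R_B=\int_{U\cap B}\rho_w$. Expanding the product,
\[
f_0=n\left(\tfrac12+\rho+\int\epsilon\right)-2\alpha m^2-2\beta k^2+m^3+k^3-4mR_B-4kR_A+\int_Ut^2-2\int_{N(x)}t^2 .
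\]
Put $E=\int_{U\cap A}t=\int_{U\cap B}t\le R_B$. Since $t\le\rho_w$, we have $\int_Ut^2\le2\rho E+\int_U\epsilon t$. Since $t^2\ge2\rho t-\rho^2$ on $B\cap N(x)$, we have $\int_{N(x)}t^2\ge2\rho(R_A-E)-\rho^2(\beta-k)$. So the last two terms of $f_0$ sum to at most
\[
6\rho R_B-4\rho R_A+2\rho^2(\beta-k)+\int_U\epsilon t .
\]

Now substitute \eqref{qdeg}. With $C(n)=0.6225n-0.745n^2+0.25n^3$, the terms free of $\epsilon$ add up to
\[
C(n)+g^2(0.75n-0.255)+\rho^2(1-4g)+\delta\Lambda-\delta^2(n+2-6\rho),
\]
where $\Lambda=g(n-1.1425)+0.6125n-10\rho^2$. The coefficient of $\epsilon(w)$ is
\begin{itemize}
\item $n$ on $N(x)$;
\item $-n+2j-4\rho+t$ on $U\cap A$, where $0\le t\le(n-j)/2$;
\item $-n-2j+6\rho+t$ on $U\cap B$, where $0\le t\le(n+j)/2$.
\end{itemize}
As $-0.01\le j\le0.31$, each has absolute value at most $\Theta=\max(n,0.7)+(0.51-2g)_+$. By Lemma~\ref{fine}, $\Theta(\eta+\iota)+\iota\le0.00372\,\Theta$. Therefore
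\[
f(x)\le\Omega:=C(n)+g^2(0.75n-0.255)+\rho^2(1-4g)+0.005|\Lambda|+0.00372\,\Theta .
\]

We show $\Omega<0.1814$, contradicting Lemma~\ref{clone}. If $n\le0.34$, then $C(n)<0.136$ and $\Omega<0.17$. If $n\ge0.34$, then $\Omega$ is convex in $g$, so it suffices to check the ends of the range $0\le g\le\min(0.3,1-n)$.
\begin{enumerate}
\item Let $g=0$. For $n\le0.7$ we have $C(n)<0.1594$, so $\Omega<0.1594+0.0151+0.0014+0.0046<0.181$. For $n\ge0.7$ we have $C(n)<0.1565$, so $\Omega<0.1565+0.0151+0.0024+0.0057<0.181$.
\item Let $g=0.3$ and $n\le0.7$. The sum of the first three terms increases with $n$ and is below $0.17775$ at $n=0.7$. Also $|\Lambda|<0.19$ and $\Theta=0.7$. So $\Omega<0.1814$.
\item Let $g=1-n\le0.3$. The first three terms sum to $r^2+0.057475g+g^2/2-g^3$, which has slope at least $0.057$. The rest of $\Omega$ has slope at most $0.02$ in absolute value. So the maximum is at $g=0.3$, which is covered by (2).\qedhere
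\end{enumerate}
\end{proof}

\begin{Theorem}\label{bipartite}
If $d$ is sufficiently large, then the complement of every extremal graph on $[d]$ is bipartite.
\end{Theorem}
\begin{proof}
Suppose that $(x,y)$ is an inner edge, say in $A$. By \eqref{count}, adding $xy$ to $G$ changes $\eps(G)$ by $\Delta d^2+O(d)$, where $\Delta d^2$ is the following signed count of the edges of $G$. An edge counts $+1$ if it lies in $X$, lies in $Y$, or meets $T$. It counts $-1$ if it joins two different sets among $X,Y,Z$. We show that $\Delta\ge0.002$, which contradicts extremality.

At a cost of at most $\iota/2$, we may treat $A$ and $B$ as cliques of $G$ in this count. Subscripts will denote intersections with $A$ and $B$. Let $\omega=\min(b(x)+b(y),0.127)$. The pairs inside $A$ contribute at least
\[
\tfrac12(X_A-Y_A)^2-(X_A+Y_A)Z_A\ge-\alpha\min(b(x)+b(y),\alpha/4)\ge-0.505\,\omega .
\]
The pairs inside $B$ contribute at least $T_B(\beta-T_B/2)-(X_B+Y_B)Z_B$. By \eqref{qdeg}, the edges of $Q$ contribute at least $(\rho+\delta)(2T_B-\beta)-\eta-\iota$.

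Put $\tau=a(x)+a(y)-1/2$ and $t=\tau+\delta$. Then $T_B=t+Z_B$ and $X_B+Y_B=\beta-t-2Z_B$. After substitution, the terms involving $Z_B$ sum to $\frac32Z_B^2+2(\rho+\delta)Z_B\ge0$. Thus
\begin{align*}
\Delta&\ge t(\beta-t/2)+(\rho+\delta)(2t-\beta)-0.505\,\omega-\eta-1.5\iota\\
&\ge0.745\tau-\tau^2/2-0.06125-0.3675|\delta|-0.505\,\omega-0.00372 .
\end{align*}
By Lemma~\ref{pointwise}, $0.1+\omega\le\tau\le0.51$. Hence $\Delta\ge0.002+\omega(0.14-\omega/2)\ge0.002$.
\end{proof}

\section{The maximal number of edges}

We now know that $G$ consists of two cliques joined by $Q$. In $G_d$, the graph $Q$ is a disjoint union of four complete bipartite graphs and has density $1/4$. The next lemma controls the $4$-cycles of a bipartite graph of slightly smaller density.

Write $\EE_A$ and $\EE_B$ for averages over the two sides, and $\langle\phi\rangle=\EE_A\phi+\EE_B\phi$. Let $\varrho(w)$ be the fraction of the opposite side joined to $w$ in $Q$. Put
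\[
q=\EE_A\varrho=\EE_B\varrho,\qquad V=\langle(\varrho-q)^2\rangle .
\]
Let $C_4$ be the probability that $xw,xw',x'w,x'w'\in Q$ for independent uniform $x,x'\in A$ and $w,w'\in B$.

\begin{Lemma}\label{spectral}
Any bipartite graph $Q$ with $4/17\le q\le1/4$ and $V\le q^2/100$ satisfies
\[
C_4\le4q^4+5(1/4-q)^2+2V .
\]
\end{Lemma}
\begin{proof}
Put $\kappa=1/q\le4.25$, $\theta=\kappa-4$, $t=\varrho/q$ and $\nu=\sqrt V/q\le0.1$. Then $\langle(t-1)^2\rangle=\nu^2$ and $\langle(t-1)_\pm\rangle\le\nu/\sqrt2$. Take a singular value decomposition $\kappa Q(x,w)=\sum_i\lambda_i\phi_i(x)\phi_i(w)$, with $\lambda_1\ge\lambda_2\ge\cdots\ge0$ and the $\phi_i$ orthonormal for $\EE_A$ and for $\EE_B$. Pad the list of singular values with zeros if necessary. Then $\sum\lambda_i^2=\kappa$ and $\sum\lambda_i^4=C_4/q^4$. Since $q\le1/4$, it is enough to prove
\begin{equation}\label{goal}
\sum\lambda_i^4\le4+5\theta^2+8\kappa\nu^2 .
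\end{equation}

For an index set $I$, let $\pi=(q\sum_{i\in I}\lambda_i^2\phi_i^2)^{1/2}$. Parseval's identity gives $\pi^2\le t$. Let $\EE_Q$ be the average over the edges $xw$ of $Q$, and mark values at $w$ by a prime. By Cauchy--Schwarz, $q\sum_I\lambda_i^3\le\EE_Q\pi\pi'$. Also $\EE_Q(\pi^2+\pi'^2)=\langle t\pi^2\rangle$. Therefore
\begin{equation}\label{laplace}
2q\sum_{i\in I}(\lambda_i^3-\lambda_i^2)\le\langle(t-1)\pi^2\rangle-\EE_Q(\pi-\pi')^2 .
\end{equation}

First take $I=\{1,2,3,4\}$. Let $R=\sum_{i>4}\lambda_i^2$ and $y=t-\pi^2\ge0$, so that $\EE_Ay=\EE_By=qR$. Let $\omega=1$ where $t\le1/2$, and $\omega=(1-t)_+/t$ elsewhere. This is a nonincreasing function of $t$, and $\omega\le2(1-t)_+$. Since $y\le t$,
\[
\langle(t-1)\pi^2\rangle\le\nu^2+\langle\omega ty\rangle+\langle(1-2t)_+t\rangle .
\]
Write $\langle\omega ty\rangle=\EE_Q(\omega y'+\omega'y)+\EE_Q(\omega-\omega')(y-y')$. The first average is at most $R\langle\omega\rangle\le\sqrt2\nu R$, because $Q(x,w)\le1$. In the second, suppose by symmetry that $t\le t'$. Then $0\le\omega-\omega'\le\omega$ and
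\[
y-y'\le\min(t,\pi'^2)-\pi^2\le2\sqrt t\,|\pi-\pi'| .
\]
So the second average is at most $\EE_Q(\pi-\pi')^2+\langle\omega^2t^2\rangle$. As $\omega^2t^2+(1-2t)_+t\le(1-t)^2$, inequality \eqref{laplace} becomes
\[
\sum_{i\le4}(\lambda_i^3-\lambda_i^2)\le\kappa(\nu^2+\nu R/\sqrt2).
\]

Next take $I=\{i:\lambda_i>1\}$. Then \eqref{laplace} gives
\begin{equation}\label{large}
\sum_{\lambda_i>1}(\lambda_i^3-\lambda_i^2)\le\tfrac\kappa2\langle(t-1)_+t\rangle\le\tfrac\kappa2(\nu/\sqrt2+\nu^2)<0.172 ,
\end{equation}
so $\lambda_1<1.14$. For $\ell\in\{3,4\}$ and $0\le\lambda\le1.14$,
\[
\ell(\lambda^3-\lambda^2)+\left(2-\tfrac\ell2\right)\lambda^2+\tfrac\ell2-1-\lambda^4=(\lambda-1)^2\left(\tfrac\ell2-1+(\ell-2)\lambda-\lambda^2\right)\ge0 .
\]
Sum this over $\lambda_1,\dots,\lambda_4$ and use $\sum_{i>4}\lambda_i^4\le R^2$:
\begin{equation}\label{family}
\sum\lambda_i^4\le4+\left(2-\tfrac\ell2\right)(\theta-R)+R^2+\ell\kappa(\nu^2+\nu R/\sqrt2).
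\end{equation}

Suppose that \eqref{goal} fails. Then, by \eqref{large},
\begin{align*}
\sum_{\lambda_i<1}\lambda_i^2(1-\lambda_i^2)&=\kappa-\sum\lambda_i^4+\sum_{\lambda_i>1}(\lambda_i^4-\lambda_i^2)\\
&<\theta-5\theta^2+\kappa(0.757\nu-6.93\nu^2)<0.15 .
\end{align*}
If $\lambda_5^2\ge1/4$, the left side is at least $(5-\kappa)/4>0.15$. So $\lambda_5^2<1/4$, the left side is at least $3R/4$, and $R<0.2$.

If $R\le\theta$, take $\ell=4$ in \eqref{family} and use $2\sqrt2\nu R\le4\nu^2+R^2/2$. This gives \eqref{goal}. If $R>\theta$, take $\ell=3$ and use $3\nu R/\sqrt2\le5\nu^2+0.225R^2$, to get
\[
\sum\lambda_i^4\le4+8\kappa\nu^2+(\theta-R)/2+2R^2 .
\]
The sum of the last two terms is convex in $R$ and is at most $5\theta^2$ at $R=\theta$ and at $R=0.2$. So \eqref{goal} holds in both cases, a contradiction.
\end{proof}

\begin{Proposition}\label{sharp}
If $G$ is extremal and $d$ is large, then $F\le93/512$.
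\end{Proposition}
\begin{proof}
By Theorem~\ref{bipartite} and \eqref{trianglefree}, we may assume $p>3/8$. From $p=2\alpha\beta(1-q)$ we get $0.237<q<1/4$. By Lemmas~\ref{fine} and~\ref{pointwise}, $0.3<s\le0.505$. Hence $\varrho<0.41$ and $v^2\le3.2\Phi$, and
\[
V\le0.495^{-3}\int v^2<5.3\cdot10^{-4}<q^2/100 .
\]
So Lemma~\ref{spectral} applies.

A quadruple inside one side is not good. One with three vertices on a side is good when it contains exactly one edge of $Q$. One with two vertices on each side is good when it contains no perfect matching of $Q$. With $P=\alpha\beta\le1/4$, this gives
\[
F=4P\left[\beta^2\EE_A\varrho(1-\varrho)^2+\alpha^2\EE_B\varrho(1-\varrho)^2\right]+2P^2(1-2q^2+C_4).
\]
On each side, $\EE\varrho(1-\varrho)^2=q(1-q)^2-\EE(\varrho-q)^2(2-2q-\varrho)$, and $2-2q-\varrho\ge1.09$. After applying Lemma~\ref{spectral}, the coefficient of $V$ is at most $4P(P-1.09\cdot0.495^2)<0$. Therefore
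\[
F\le4P(1-2P)q(1-q)^2+2P^2\left(1-2q^2+4q^4+5(\tfrac14-q)^2\right).
\]
The right side increases with $P$ on $[0,1/4]$. So $F\le h(q)+\frac58(\frac14-q)^2$, where $h(q)=\frac12q(1-q)^2+\frac18(1-2q^2+4q^4)$. To finish, note that $h(\frac14)=\frac{93}{512}$, $h'(\frac14)=0$, and $h''\le-\frac{11}8$ on $[0,\frac14]$.
\end{proof}

\begin{Theorem}\label{main}
For all sufficiently large $d$, every simple graph $G$ on $[d]$ satisfies
\[
\eps(G)\le\frac{93}{4096}d^4+\frac{29}{256}d^3-\frac{57}{64}d^2+d ,
\]
with equality if and only if $8\mid d$ and $G\cong G_d$. Moreover, $\mu_d=\frac{93}{4096}d^4+\frac{29}{256}d^3+O(d^2)$.
\end{Theorem}
\begin{proof}
We may assume that $G$ is extremal, so $H$ is bipartite. Put $K=36d^3-104d^2\le d^4/8$. Lemma~\ref{exact} can be rewritten as
\[
\eps(G)-\Pi(d)=\frac{d^4}8\left(F-\frac{93}{512}\right)-\frac K{64}\left(p-\frac38\right)+\frac54d^3\int\left(s-\frac38\right)^2 .
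\]
By Proposition~\ref{sharp}, the first term is at most $K(F-93/512)$. Then \eqref{trianglefree} gives
\[
\eps(G)-\Pi(d)\le-\left(\frac34K-\frac54d^3\right)\int\left(s-\frac38\right)^2-K\int_HD\le0 .
\]

If equality holds, then $H$ is regular of degree $3d/8$ and $D=0$ on every edge. So $8\mid d$, $\alpha=\beta$, and $Q$ is regular of degree $d/8$. Suppose that $x,z,w,y$ were an induced path of $Q$. Then $xy\in H$, and its set $Z$ would contain the vertices $z,w$, which lie on opposite sides and are not adjacent in $H$. This forces $D>0$. Hence every component of $Q$ is complete bipartite, so $Q$ consists of four copies of $K_{d/8,d/8}$. Since the cube is $K_{4,4}$ minus a perfect matching, $H\cong H_d$. The remaining assertions follow from Example~\ref{cube}.
\end{proof}

\section{Deciding decomposability}

Following \cite{HLZ}, call $\Pc_G$ \emph{decomposable} if some hyperplane, called a \emph{separating hyperplane}, cuts it into two integral polytopes of the same dimension as $\Pc_G$. Given weights on the vertices, call an edge of $G$ positive or negative according to the sign of the sum of the weights of its ends.

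For connected $G$, it is shown in \cite[Section~1]{HLZ} that $\Pc_G$ is decomposable if and only if there are weights such that both signs occur and every positive edge is opposite to every negative edge in some $4$-cycle of $G$. By \cite[Corollary~1.12]{HLZ}, the weights may be taken to be of one of two types. In \emph{type I}, all weights are $\pm1$. In \emph{type II}, the weights lie in $\{0,\pm1\}$ and no edge of $G$ joins two vertices of the same nonzero weight.

A \emph{matching cut} of a connected graph is a partition of its vertices into two nonempty parts such that each vertex has at most one neighbor in the other part. Le and Randerath \cite{LR} proved that deciding its existence is NP-complete for bipartite graphs with all degrees $3$ on one side and $4$ on the other.

\begin{Theorem}\label{np}
It is NP-complete to decide, for a connected graph $G$, whether $\Pc_G$ is decomposable. The same holds for decomposability of type I.
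\end{Theorem}
\begin{proof}
The weights are a certificate, so both problems are in NP. Let $H$ be a graph as in \cite{LR} with $d\ge13$ vertices, and let $G$ be its complement, which is connected.

There is no decomposition of type II. In one, the vertices of weight $1$ would form a nonempty clique of $H$, and so would those of weight $-1$. At most four weights would be nonzero. Some vertex of weight $0$ would then be joined in $G$ to vertices of both signs, so a positive edge would meet a negative edge.

Given a matching cut of $H$, assign weights $1$ and $-1$ to its parts. Each vertex has two $H$-neighbors in its own part, and they form an edge of $G$. So both signs occur. Between a positive and a negative edge, the edges of $H$ form a matching, so the required $4$-cycle of $G$ exists.

Conversely, consider the two parts of a decomposition of type I. Suppose that $w$ has two $H$-neighbors in the other part. They form an edge of $G$, which is opposite to no edge at $w$ in a $4$-cycle of $G$. So $w$ has no $G$-neighbor in its own part. That part contains an edge $xy$ of $G$. As $H$ is triangle-free, $w$ is the only $H$-neighbor of $x$ there. Thus $x$ also has two $H$-neighbors in the other part, yet it has the $G$-neighbor $y$ in its own, a contradiction. Hence the parts form a matching cut.
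\end{proof}

\end{document}
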